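\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BO}{{\mathbb O}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\so}{{\mathfrak{so}}}
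\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\title[Isotrivial tangent spreads]{Smooth projective planes with isotrivial or irregular tangent spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tangent spaces of the lines through a point of a smooth projective plane form a spread. If the spreads at all points are isomorphic, must the plane be classical? We show that it must in dimensions 8 and 16, while in dimension 4 the condition says exactly that the lines are pseudoholomorphic. In dimensions 8 and 16, it is also enough that the tableaux along each pencil be mutually isotopic. Thus the quaternion and octonion planes are characterized by their differential invariant of lowest order. We also construct irregular smooth projective planes in each of the dimensions 2, 4, 8 and 16. Their existence was left open by McKay.
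\end{abstract}

\maketitle

\section{Introduction}

Manifolds and maps are real and of class $C^\infty$. A {\em smooth projective plane} is a projective plane whose point set $P$ and line set $\Lambda$ are compact connected manifolds, whose flags form a submanifold $F\subset P\times\Lambda$, and in which joining points and intersecting lines are smooth operations. One has $\dim P=2l$ with $l\in\{1,2,4,8\}$. We write $\A=\R,\C,\BH,\BO$ accordingly, and call the plane {\em classical} if it is isomorphic to $\A\BP^2$. Any small perturbation of $F$ defines another smooth projective plane (\cite{BI}), so these planes depend on arbitrary functions. One would like to know {\em how to detect the classical planes among them by local invariants}. The first such invariants are the following.

\begin{definition}\label{d.spread}
Let $V$ be a real vector space of dimension $2l$. A {\em spread} is a subset $\sS\subset\Gr(l,V)$ such that each nonzero vector lies in exactly one member of $\sS$. A {\em parametrized spread} is an injective smooth map $\gamma:\Sigma\to\Gr(l,V)$ whose image is a spread, where $\Sigma$ is a manifold homeomorphic to $S^l$. Its {\em tableau} at $z\in\Sigma$ is the differential of $\gamma$, viewed as a bilinear map
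$$T_z\Sigma\times\gamma(z)\longrightarrow V/\gamma(z).$$
Two spreads are {\em isomorphic} if a linear isomorphism takes one to the other. Two bilinear maps are {\em isotopic} if they correspond under linear isomorphisms of the three spaces involved. We say that
\begin{itemize}
\item[(1)] a spread is {\em classical} if it is isomorphic to the set $\sS_0$ of $\A$-lines through the origin of $\A^2$;
\item[(2)] a tableau is {\em classical} if it is isotopic to the multiplication of $\A$;
\item[(3)] a tableau $t$ is {\em regular} if $t(u,v)\ne0$ whenever $u\neq0$ and $v\neq 0$.
\end{itemize}
\end{definition}

Let $\Sigma_p\subset\Lambda$ be the pencil of lines through $p\in P$. By a theorem of B\"odi (\cite{Bo}, see also \cite{Mc}), the map $L\mapsto T_pL$ on $\Sigma_p$ is a parametrized spread. Its image $\sS_p$ is the {\em tangent spread} at $p$, and defines the tangent translation plane at $p$. Each flag $(p,L)$ thus has a tableau. The plane is {\em regular} if all its tableaux are regular. We call it {\em isotrivial} if all its tangent spreads are isomorphic.

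The local differential geometry of smooth projective planes was developed by McKay \cite{Mc}. He identified the tableau as the invariant of lowest order, and characterized $\R\BP^2$ and $\C\BP^2$ by local invariants. For the other two classical planes, we put the problem in the following form.

\begin{question}\label{q.iso}
Suppose that a smooth projective plane is isotrivial, or that its tableaux are mutually isotopic. Is it classical?
\end{question}

Much of the theory in \cite{Mc} assumes regularity. Section 23 of \cite{Mc} discusses how an irregular plane might be constructed, but we know of no example in the literature.

\begin{question}\label{q.reg}
Is every smooth projective plane regular?
\end{question}

Here is what is known in the direction of Question \ref{q.iso}.

\begin{example}[\cite{Lo}]
A compact connected projective plane with a point-transitive group of continuous collineations is classical.
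\end{example}

\begin{example}[\cite{Gr85}, \cite{Mc}]\label{e.Gromov}
The pseudoholomorphic lines of a tame almost complex structure on $\C\BP^2$ form a smooth projective plane. All its tangent spreads and tableaux are classical, but in general the plane is not.
\end{example}

Our main result answers Question \ref{q.iso} with no assumption on regularity or on collineations. When $l=1$, every plane is isotrivial.

\begin{theorem}\label{t.Main}
Consider a smooth projective plane of dimension $2l$.

{\rm (I)} If $l=4$ or $8$, the following are equivalent.
\begin{itemize}
\item[(i)] The plane is classical.
\item[(ii)] The plane is isotrivial.
\item[(iii)] For each point $p$, the tableaux at the flags $(p,L)$, $L\in\Sigma_p$, are mutually isotopic.
\end{itemize}

{\rm (II)} If $l=2$, the plane is isotrivial if and only if its lines are pseudoholomorphic for some almost complex structure on $P$.
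\end{theorem}

Condition (iii) is handled by a theorem on a single spread.

\begin{theorem}\label{t.fibration}
Let $l=4$ or $8$. If the tableaux of a parametrized spread are mutually isotopic, then the spread is classical.
\end{theorem}

A smooth fibration of $S^{2l-1}$ by great $(l-1)$-spheres gives a parametrized spread whose tableaux are real division algebras (cf.\ \cite{GWY}). So a fibration of this kind of $S^7$ or $S^{15}$, with mutually isotopic division algebras, is linearly equivalent to the Hopf fibration. The closest earlier result is that of Nuchi \cite{Nu}, who characterized the Hopf fibrations by the existence of a group of isometries acting transitively on the fibers.

The answer to Question \ref{q.reg} is negative.

\begin{theorem}\label{t.example}
For each $l\in\{1,2,4,8\}$, there is an irregular smooth projective plane of dimension $2l$. For $l\geq2$, it has a point $p$ at which the map $T_pP\setminus\{0\}\to\Gr(l,T_pP)$, sending a vector to the member of $\sS_p$ containing it, is not locally Lipschitz.
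\end{theorem}

The proofs of Theorems \ref{t.Main} and \ref{t.fibration} each have a global and a local part. The global parts use characteristic classes to show that a structure group is large, an idea that goes back to Gromov's work \cite{Gr67} on Banach's problem. The local parts use moving frames. The difference between $l=2$ and $l\ge4$ shows up in the inequality $l^2<l\binom l2$ of Lemma \ref{l.Xi}.

\section{Coframes adapted to tangent spreads}\label{s.coframe}

In this section we prove that a plane of dimension 8 or 16 with classical tangent spreads is classical. We confine the structure function of an adapted coframe to an invariant subspace $\Xi$, as is done for cone structures in \cite{Hw} and in Section 2 of \cite{FH}. Flatness criteria of a similar kind are known in quaternionic geometry (\cite{Sa}) and for complex generalized conformal structures (\cite{Go}).

\begin{notation}\label{n}
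We use the following standard facts; see \cite{CPP}, \cite{BI}, \cite{Kr} and Sections 3--4 of \cite{Mc}. The manifolds $P$ and $\Lambda$ are homeomorphic to $\A\BP^2$. Both projections of $F$ are submersions. Lines and pencils are submanifolds homeomorphic to $S^l$. Two distinct lines meet transversally, and so do two distinct pencils.

Put $V=\A^2$. The spread $\sS_0$ consists of the subspaces $W_a=\{(v,av)\}$, $a\in\A$, and $W_\infty=0\oplus\A$. Let $H$ be the identity component of its automorphism group $\Aut(\sS_0)\subset\GL(V)$, with Lie algebra $\fh$. For $l=2,4,8$ respectively,
$$H=\GL_2(\C),\qquad \GL_2(\BH)\cdot\Sp(1),\qquad \R_{>0}\cdot\Spin_0(9,1).$$
The group $H$ is transitive on $\sS_0$. We regard $T_W\sS_0$ as a subspace of $\Hom(W,V/W)$. For $W=W_0$, it consists of the maps $v\mapsto av$.
\end{notation}

\begin{definition}
Let $\sS$ be a spread in $V$. A $V$-valued 1-form $\omega$ on an open set $U\subset P$ is a {\em coframe adapted to} $\sS$ if each $\omega_p:T_pP\to V$ is an isomorphism taking $\sS_p$ to $\sS$. Its {\em structure function} $\sigma:U\to\Hom(\wedge^2V,V)$ is given by $d\omega(u,v)=\sigma(\omega u,\omega v)$.
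\end{definition}

The next proposition is the analogue of a theorem of \cite{BM} on Finsler metrics. We use currents because $\sS_p$ is not known to be a smooth submanifold.

\begin{proposition}\label{p.coframe}
If every tangent spread is isomorphic to $\sS$, then each point of $P$ has a neighborhood with a coframe adapted to $\sS$.
\end{proposition}

\begin{proof}
Take a coordinate ball $U$ centered at the given point, and write $TU=U\times V$ and $F|_U=U\times\Sigma$. The parametrized spreads $\gamma_p:\Sigma\to\Gr(l,V)$ depend smoothly on $p$. Orient $\Sigma$, and define a current $c_p$ on $\Gr(l,V)$ by $c_p(\varphi)=\int_\Sigma\gamma_p^*\varphi$.

The injective map $\gamma_p$ is an immersion on a dense open set, so the support of $c_p$ is $\sS_p$. Conversely, let $\varphi=f\,d\pi_1\wedge\dots\wedge d\pi_l$ with $\pi:\Gr(l,V)\to\R^l$. The area formula and Sard's theorem give
$$c_p(\varphi)=\int_{\R^l}\ \sum_{W\in\sS_p\cap\pi^{-1}(t)}\deg_W(\pi|_{\sS_p})\,f(W)\ dt,$$
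where $\deg_W$ is the local topological degree. Such forms span all $l$-forms, so the set $\sS_p$ determines $c_p$ up to sign. Consequently $\fg_p=\{A\in\gl(V): Ac_p=0\}$ is the Lie algebra of $\Aut(\sS_p)$, and its dimension does not depend on $p$.

Let $\fm$ be a complement of $\fg_0$ in $\gl(V)$. Choose forms $\varphi_1,\dots,\varphi_k$ and shrink $U$ so that
\begin{equation}\label{e.test}
\fm\longrightarrow\R^k,\qquad A\longmapsto\big((Ac_p)(\varphi_j)\big)_j
\end{equation}
is an isomorphism for all $p\in U$. Then $\gl(V)=\fm\oplus\fg_p$. For $v\in V$, let $A_p(v)\in\fm$ be the element for which $A_p(v)c_p$ and the derivative $\partial_vc_p$ agree on every $\varphi_j$. It depends smoothly on $(p,v)$. We claim that
\begin{equation}\label{e.ode}
\partial_vc_p=A_p(v)c_p.
\end{equation}

By continuity, it suffices to check this for a dense set of $p$. Exhaust $\GL(V)$ by compact sets $B_j$. The sets $\{p:\sS_p\in B_j\sS\}$ are closed and cover $U$, so the union of their interiors is dense by Baire's theorem. Let $p$ lie in one of these interiors. By compactness, there are nonzero $t_i\to0$ and $g_i\to1$ with $\sS_{p+t_iv}=g_i\sS_p$. Multiplying on the right by elements of $\Aut(\sS_p)$, we may take $g_i=\exp A_i$ with $A_i\in\fm$ and $A_i\to0$. For large $i$, continuity fixes the sign and gives $c_{p+t_iv}=(\exp A_i)c_p$. Since (\ref{e.test}) is an isomorphism, $A_i/t_i$ tends to $A_p(v)$. This proves (\ref{e.ode}).

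For $p\in U$, solve $g'(t)=A_{tp}(p)g(t)$ with $g(0)=1$. By (\ref{e.ode}), the current $g(t)^{-1}c_{tp}$ is independent of $t$. So $g(1)^{-1}$, which depends smoothly on $p$, takes $\sS_p$ to the tangent spread at the center of $U$.
\end{proof}

For the rest of this section, let $l=4$ or $8$. Define
$$\partial:\Hom(V,\fh)\to\Hom(\wedge^2V,V),\qquad \partial A(u,v)=A(u)v-A(v)u.$$
The tangent spreads of $\A\BP^2$ define an $H$-structure on it. An $H$-structure is {\em flat} if it is locally isomorphic to this one. We recall the following from the theory of $|1|$-graded parabolic geometries, applied to $\mathfrak{sl}_3(\BH)$ and $\mathfrak e_{6(-26)}$. See \cite{Oc}, Sections 3.1 and 4.1 of \cite{CS}, and \cite{Sa} for $l=4$.

\begin{theorem}\label{t.parabolic}
{\rm (a)} The cokernel of $\partial$ is an irreducible $H$-module, of dimension $80$ if $l=4$ and $1200$ if $l=8$.

{\rm (b)} If $l=8$, an $H$-structure with a torsion-free connection is flat.

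{\rm (c)} If $l=4$, the space of algebraic curvature tensors of $\fh$ is a direct sum $\sR_0\oplus\sW$ of $H$-modules, where $\sR_0\cong V^*\otimes V^*$ and $\sW$ is irreducible of dimension $70$. Writing $V\otimes\C=E\otimes\C^2$, the space $\sW\otimes\C$ consists of the tensors
$$R(e_1\otimes h_1,e_2\otimes h_2)(e_3\otimes h_3)=\det(h_1,h_2)\,\Psi(e_1,e_2,e_3)\otimes h_3$$
with $\Psi\in{\rm Sym}^3E^*\otimes E$ trace-free. An $H$-structure is flat if it has a torsion-free connection with curvature in $\sR_0$.

{\rm (d)} A simply connected manifold with a flat $H$-structure admits a structure-preserving local diffeomorphism to $\A\BP^2$.
\end{theorem}

\begin{definition}
Let $\Xi\subset\Hom(\wedge^2V,V)$ consist of those $\sigma$ such that, for every $W\in\sS_0$, there is a linear map $a:W\to T_W\sS_0$ with
$$\sigma(u,v)\bmod W\ =\ a(u)v-a(v)u\qquad\text{for all }u,v\in W.$$
\end{definition}

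\begin{lemma}\label{l.Xi}
{\rm (i)} $\Xi={\rm Im}(\partial)$.

{\rm (ii)} If a linear map $a:W\to T_W\sS_0$ satisfies $a(u)v=a(v)u$ for all $u,v\in W$, then $a=0$.
\end{lemma}

\begin{proof}
(i) The space $\Xi$ is an $H$-submodule containing ${\rm Im}(\partial)$. For fixed $W$, restriction maps $\Hom(\wedge^2V,V)$ onto $\Hom(\wedge^2W,V/W)$, which has dimension $l\binom l2$. The maps $a$ form a space of dimension $l^2<l\binom l2$. So $\Xi$ is a proper submodule, and Theorem \ref{t.parabolic} (a) applies.

(ii) We may take $W=W_0$, so that $a$ is a map $\A\to\A$. Setting $v=1$ gives $a(u)=cu$ with $c=a(1)$. Hence $(cu)v=(cv)u$. For orthonormal imaginary $u$ and $v$, the alternative law gives $(cu)v=-(cv)u$. Thus $c=0$.
\end{proof}

\begin{proposition}\label{p.flat}
If $l=4$ or $8$ and every tangent spread is classical, then the plane is classical.
\end{proposition}

\begin{proof}
By Proposition \ref{p.coframe}, the tangent spreads define an $\Aut(\sS_0)$-structure. It reduces to an $H$-structure because $P$ is simply connected.

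Let $\nabla$ be a local connection for this structure. Let $(p,L)$ be a flag, and identify $(T_pP,T_pL)$ with $(V,W)$ by an adapted frame. The tangent spaces of $L$ belong to the tangent spreads, and these spreads are preserved by parallel transport. So there is a linear map $a:W\to T_W\sS_0$ such that
\begin{equation}\label{e.II}
(\nabla_uv)_p\bmod W=a(u_p)v_p
\end{equation}
for vector fields $u,v$ on $L$. Since $[u,v]$ is tangent to $L$, the torsion of $\nabla$ on $W$ equals $a(u)v-a(v)u$ modulo $W$. Every member of $\sS_p$ is tangent to a line. Hence the torsion takes values in $\Xi$.

Apply this to the connection making an adapted coframe parallel. Its torsion is the structure function $\sigma$. By Lemma \ref{l.Xi} (i), we have $\sigma=\partial A$ for a smooth function $A$. Subtracting $A$, we obtain a torsion-free connection $\nabla$ for the $H$-structure. For this connection, (\ref{e.II}) and Lemma \ref{l.Xi} (ii) show that all lines are totally geodesic.

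If $l=8$, the structure is flat by Theorem \ref{t.parabolic} (b). Suppose $l=4$. Since the lines are totally geodesic, the curvature of $\nabla$ lies in the submodule
$$\Xi'=\{R\in\sR_0\oplus\sW:\ R(W,W)W\subset W\text{ for all }W\in\sS_0\}.$$
Write $W_0\otimes\C=E_0\otimes\C^2$, where $E_0$ is a plane in $E\cong\C^4$. Choose $f\in E\setminus E_0$ and $\eta\in E^*$ with $\eta(f)=0$ and $\eta|_{E_0}\ne0$. The tensor given by $\Psi=\eta^3\otimes f$ is not in $\Xi'\otimes\C$, so $\sW\not\subset\Xi'$. As $\dim\sW>\dim\sR_0$, the module $\sW$ does not occur in $\sR_0$. It follows that $\Xi'\subset\sR_0$, and the structure is flat by Theorem \ref{t.parabolic} (c).

Theorem \ref{t.parabolic} (d) now gives a local diffeomorphism $P\to\A\BP^2$. It is a diffeomorphism, because $P$ is compact and $\A\BP^2$ is simply connected. Identify the two manifolds. Given a flag $(p,L)$, let $L'$ be the classical line through $p$ with the same tangent space. By (\ref{e.II}) and Lemma \ref{l.Xi} (ii), both are totally geodesic for the same local connection, so they agree near $p$. Thus $L'$ is locally constant as $p$ moves on $L$, and $L$ is an open subset of a single classical line. Being compact, it is the whole line. Our diffeomorphism is therefore an isomorphism of planes.
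\end{proof}

\section{Outline of the proof of Theorem \ref{t.Main}}

It remains to see that the hypotheses force the tangent spreads to be classical. For condition (ii), this is the following.

\begin{theorem}\label{t.global}
If $l\geq2$, the tangent spreads of an isotrivial smooth projective plane are classical.
\end{theorem}

Let us deduce Theorem \ref{t.Main}. In part (I), condition (i) clearly implies (ii) and (iii). Either of (ii) and (iii) implies that all tangent spreads are classical, by Theorem \ref{t.global} and Theorem \ref{t.fibration} respectively. Then (i) follows from Proposition \ref{p.flat}.

In part (II), suppose the plane is isotrivial. Theorem \ref{t.global}, Proposition \ref{p.coframe} and the simple connectedness of $P$ give a $\GL_2(\C)$-structure. This is an almost complex structure whose complex tangent lines are the members of the tangent spreads, so the lines are pseudoholomorphic. Conversely, if the lines are pseudoholomorphic, then $\sS_p$ is contained in the spread of complex lines in $T_pP$, and hence equals it.

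Theorems \ref{t.global} and \ref{t.fibration} are proved in Sections \ref{s.global} and \ref{s.fibration}. Both proofs use the following lemma.

\begin{lemma}\label{l.Euler}
Let $\gamma:\Sigma\to\Gr(l,V)$ be a parametrized spread with $l\in\{2,4,8\}$, and let $\tau\subset\Sigma\times V$ be the tautological bundle. Then $T\Sigma$, $\tau$ and $V/\tau$ have nonzero Euler numbers.
\end{lemma}

\begin{proof}
The Euler number of $T\Sigma$ is $2$. The natural map $\tau\to V$ is bijective away from the zero section. So the sphere bundle of $\tau$ is homeomorphic to $S^{2l-1}$, and the Gysin sequence shows that the Euler number of $\tau$ is $\pm1$. A nonzero regular value of $\tau\to V$ defines a section of $V/\tau$ with a single zero, which is transversal.
\end{proof}

\section{Proof of Theorem \ref{t.global}}\label{s.global}

In this section, cohomology has rational coefficients. Write $H^*(P)=\Q[x]/(x^3)$ and $H^*(\Lambda)=\Q[y]/(y^3)$, where $x$ and $y$ have degree $l$. We use the same letters for their pullbacks to $F$.

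Two pencils meet transversally in one point, so $y$ is nonzero on the fibers of $F\to P$. By the Leray--Hirsch theorem, $H^*(F)$ is free over $H^*(P)$ with basis $1,y$. Dually, it is free over $H^*(\Lambda)$. In particular, $y^2\ne0$ in $H^*(F)$.

\begin{lemma}\label{l.disc}
Let $\epsilon\in H^l(F)$ be nonzero on the fibers of $F\to P$, and suppose $\epsilon^2\in H^*(P)$. Then $\epsilon^2=-3r^2x^2$ for some nonzero $r\in\Q$. In particular, $\epsilon^2$ is not the square of an element of $H^l(P)$.
\end{lemma}

\begin{proof}
Write $y^2=axy+bx^2$ with $a,b\in\Q$. Then $0=y^3=(a^2+b)x^2y$, so $b=-a^2$. Since $y^2\ne0$, we have $a\ne0$. The class $y'=2y-ax$ satisfies $y'^2=-3a^2x^2$. Now write $\epsilon=uy'+vx$ with $u\ne0$. The term $2uv\,xy'$ in $\epsilon^2$ must vanish, so $v=0$ and $r=ua$.
\end{proof}

Suppose that all tangent spreads are isomorphic to $\sS$. By Proposition \ref{p.coframe}, the structure group of $TP$ reduces to the closed subgroup $\Aut(\sS)\subset\GL(V)$. Since $P$ is simply connected, it reduces to the identity component, and then to a maximal compact subgroup $K$ of that component. Let $f:P\to BK$ be the classifying map. As a topological fiber bundle, $F\to P$ is the pullback by $f$ of $EK\times_K\sS\to BK$.

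\begin{proposition}\label{p.transitive}
The compact connected group $K$ is transitive on $\sS$.
\end{proposition}

\begin{proof}
Let $e\in H^l_K(\sS)$ be the equivariant Euler class of the tautological bundle. By Lemma \ref{l.Euler} and Leray--Hirsch, $1$ and $e$ form a basis of $H^*_K(\sS)$ over $H^*(BK)$. Completing the square in the quadratic relation for $e$, we obtain a class $\epsilon\in H^l_K(\sS)$, nonzero on $\sS$, with
$$\delta:=\epsilon^2\in H^{2l}(BK).$$
By Lemma \ref{l.disc},
\begin{equation}\label{e.nonsquare}
f^*\delta\text{ is not the square of an element of }H^l(P).
\end{equation}
In particular, $f^*\delta\neq0$.

Let $T\subset K$ be a maximal torus. The sphere $\sS$ has Euler characteristic $2$. The Lefschetz fixed point theorem, applied to a topological generator of $T$, gives a member $W\in\sS$ fixed by $T$. Let $K'$ be the identity component of its stabilizer. Restricting $\epsilon$ to $W$ gives a class in $H^l(BK')$. We regard it as a polynomial $\epsilon_0$ of degree $l/2$ on the Lie algebra of $T$, invariant under the Weyl group of $K'$.

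The square $\epsilon_0^2=\delta$ is nonzero and invariant under the Weyl group of $K$. So the latter group acts on $\epsilon_0$ by a character $\chi$ with values $\pm1$. Let $\Phi$ be the set of positive roots $\alpha$ of $K$ whose reflections satisfy $\chi(s_\alpha)=-1$, and put $\pi=\prod_{\alpha\in\Phi}\alpha$. Each $\alpha\in\Phi$ divides $\epsilon_0$, so $\epsilon_0=\pi\beta$ for a polynomial $\beta$.

The set $\Phi\cup-\Phi$ is stable under the Weyl group. A simple reflection $s_\alpha$ permutes the positive roots other than $\alpha$. Hence $s_\alpha\pi=\chi(s_\alpha)\pi$ for all simple $\alpha$. It follows that $\beta$ and $\pi^2$ are invariant, so they are classes in $H^*(BK)$, and
$$f^*\delta=f^*(\pi^2)\,(f^*\beta)^2,\qquad f^*\beta\in H^{l-2|\Phi|}(P).$$
If $\Phi$ is empty, this contradicts (\ref{e.nonsquare}). If $0<2|\Phi|<l$, then $f^*\beta=0$, again a contradiction. Therefore $2|\Phi|=l$.

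No element of $\Phi$ is a root of $K'$, because the Weyl group of $K'$ fixes $\epsilon_0$. Thus $\dim K/K'\geq2|\Phi|=l$. The orbit of $W$ is a closed manifold of dimension at least $l$ inside the topological $l$-sphere $\sS$. By invariance of domain, it is all of $\sS$.
\end{proof}

We can now finish the proof. A compact connected Lie group acting effectively and transitively on $S^2$, $S^4$ or $S^8$ is $\SO(l+1)$ with its standard action, by the classification of Montgomery--Samelson and Borel (see 7.13 in \cite{Be}). So $\Spin(l+1)$ acts linearly on $V$ and transitively on $\sS$, with the stabilizer of some $W\in\sS$ equal to $\Spin(l)$.

This action fixes no nonzero vector, since it would then fix the member of $\sS$ containing that vector. The nontrivial irreducible real representations of dimension at most $2l$ are the vector representation, of dimension $l+1$, and the spin representation, of dimension $2l$. Hence $V$ is the spin representation, which is the standard action on $\A^2$ preserving $\sS_0$.

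For $l=4$ or $8$, the only $\Spin(l)$-invariant subspaces of dimension $l$ are the two inequivalent half-spin modules $W_0$ and $W_\infty$. So the orbit $\sS$ of $W$ is $\sS_0$. For $l=2$, identify $V$ with $\BH$, on which $\Spin(3)=\Sp(1)$ acts from the left. Then $W=\C q$ for some nonzero $q\in\BH$. Right multiplication by $q^{-1}$ takes $\sS$ to $\{g\C:g\in\Sp(1)\}$, which is the set of complex lines for right multiplication by $i$. In each case $\sS$ is classical. \qed

\section{Proof of Theorem \ref{t.fibration}}\label{s.fibration}

Let $l=4$ or $8$. We first identify the common tableau, and then integrate.

\begin{proposition}\label{p.tableau}
If the tableaux of a parametrized spread are mutually isotopic, then they are classical.
\end{proposition}

\begin{proof}
Let $t:V_1\times V_2\to V_3$ be one of the tableaux. It is nonzero, since the parametrization is not constant. The orbits of $\prod\GL(V_i)$ on the space of bilinear maps are locally closed submanifolds. So the structure group of the triple $(T\Sigma,\tau,V/\tau)$ reduces to the stabilizer of $t$. As $\Sigma$ is simply connected, it reduces further to a compact connected subgroup $K$. Using $K$-invariant inner products, we view $t$ as an invariant trilinear form on $V_1\times V_2\times V_3$.

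We must show that $t$ is equivalent to the form $\re(v_1v_2v_3)$ on $\A^3$. Up to equivalence, this form is unchanged by permuting its arguments, so we may renumber the $V_i$.

The $K$-bundle is given by a clutching map $S^{l-1}\to K$. Up to sign, the Euler number of the bundle with fiber $V_i$ is the degree of the composition of this map with an orbit map from $K$ to the unit sphere of $V_i$. By Lemma \ref{l.Euler}, the orbit map is surjective. Thus $K$ is transitive on each of the three unit spheres. Replace $K$ by a finite cover which is a product of a torus and simply connected simple groups. We use the list of transitive groups in 7.13 of \cite{Be}.

{\em The case $l=4$.} The image of $K$ in $\SO(V_i)$ is $\Sp(1)$, ${\rm U}(2)$ or $\SO(4)$. So each simple factor of $K$ is $\Sp(1)$, and it acts on each $V_i$ either trivially or as on $\BH$. Its central element $-1$ fixes $t\neq0$, so the factor acts nontrivially on exactly two of the $V_i$. Every $V_i$ is acted on nontrivially by some simple factor. After renumbering, there is therefore a factor acting on $V_1,V_2$ and another acting on $V_1,V_3$. We can identify each $V_i$ with $\BH$ so that these two factors act by
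$$(g,h)\cdot(v_1,v_2,v_3)=(gv_1\bar h,\ gv_2,\ hv_3).$$
The invariant trilinear forms make up a space of dimension 4, as one sees by complexifying. They are the forms $\re(\bar v_2v_1v_3q)$ with $q\in\BH$. Every nonzero one is classical.

{\em The case $l=8$.} The image of $K$ in $\SO(V_i)$ is one of
$$\SO(8),\ \Spin(7),\ {\rm SU}(4),\ {\rm U}(4),\ \Sp(2),\ \Sp(2){\rm U}(1),\ \Sp(2)\Sp(1).$$
So exactly one simple factor $N_i$ of rank at least 2 acts nontrivially on $V_i$, and it fixes no nonzero vector there. Since $t\ne0$, the factor $N_i$ must also act nontrivially on some other $V_j$, and then $N_i=N_j$. As this holds for each $i$, we have $N_1=N_2=N_3=:N$.

If $N$ is $\Spin(7)$, ${\rm SU}(4)$ or $\Sp(2)$, its central element of order two acts by $-1$ on all three spaces, and hence on $t$. This is impossible, so $N=\Spin(8)$. The central characters of the $V_i$ are nontrivial and have trivial product, so they are distinct. Thus the $V_i$ are the three 8-dimensional irreducible representations. By triality, the invariant trilinear form is unique up to scale and is equivalent to $\re(v_1v_2v_3)$.
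\end{proof}

The second step is local. It follows Se-ashi's method \cite{Se} of deducing rigidity from Lie algebra cohomology. The decomposition $V=W_0\oplus W_\infty$ gives a grading
$$\gl(V)=\gl_{-1}\oplus\gl_0\oplus\gl_1,\qquad \gl_{-1}=\Hom(W_0,W_\infty).$$
The grading element lies in the ideal $\so(l+1,1)$ of $\fh$, and defines its conformal grading. We have $\fh_{-1}=T_{W_0}\sS_0$.

\begin{lemma}\label{l.Kostant}
There is a graded $\fh$-invariant complement $\fn$ of $\fh$ in $\gl(V)$ with the following property. Let $j\in\{0,1\}$, and let $\nu:\fh_{-1}\to\fn_j$ be a linear map with $[u,\nu(v)]=[v,\nu(u)]$ for all $u,v$. Then $\nu(u)=[u,B]$ for some $B\in\fn_{j+1}$. In particular, $\nu=0$ if $j=1$.
\end{lemma}

\begin{proof}
For $l=4$, we have $\gl(V)=\gl_2(\BH)\otimes_\R\BH$, and we take $\fn=\mathfrak{sl}_2(\BH)\otimes{\rm Im}\,\BH$. As an $\so(5,1)$-module, this is a sum of three copies of $\wedge^2\R^{5,1}$. For $l=8$, we have $\gl(V)=\R\oplus\wedge^2\R^{9,1}\oplus\wedge^4\R^{9,1}$, and we take the last summand.

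Let $M$ be an irreducible $\so(l+2,\C)$-module. Let $m$ be its lowest degree, and let $r$ be the coefficient of its highest weight at the simple root defining the grading. By Kostant's theorem (\cite{Ko}), $H^1(\fh_{-1},M)$ is represented by cochains with values in $M_{m+r}$. For $\wedge^2\C^6$ and $\wedge^4\C^{10}$, we have $m=-1$ and $r=0$. So every cocycle with values in $\fn_0$ or $\fn_1$ is a coboundary, which is the assertion.
\end{proof}

\begin{proposition}\label{p.local}
Let $\gamma:\Sigma\to\Gr(l,V)$ be a smooth map from a connected $l$-manifold whose differential is a classical tableau at every point. Then the image of $\gamma$ is contained in a classical spread.
\end{proposition}

\begin{proof}
Locally, there is a smooth map $g$ from $\Sigma$ to $\GL(V)$ such that $g(z)$ takes $W_0$ to $\gamma(z)$ and $T_{W_0}\sS_0$ to the image of $d\gamma_z$. Write $g^{-1}dg=\eta+\nu$, with $\eta$ valued in $\fh$ and $\nu$ in $\fn$, and denote graded components by subscripts. Then $\nu_{-1}=0$, and $\eta_{-1}$ is an $\fh_{-1}$-valued coframe.

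The $\fn_{-1}$-component of the Maurer--Cartan equation is $[\eta_{-1}\wedge\nu_0]=0$. By Lemma \ref{l.Kostant}, we have $\nu_0=[\eta_{-1},B]$ for a smooth $\fn_1$-valued function $B$. Replace $g$ by $g\exp(-B)$. This leaves $gW_0$ and the part of degree $-1$ unchanged, and adds $[B,\eta_{-1}]$ to the part of degree $0$. So now $\nu_0=0$.

The $\fn_0$-component of the Maurer--Cartan equation becomes $[\eta_{-1}\wedge\nu_1]=0$, and Lemma \ref{l.Kostant} gives $\nu_1=0$. Thus $g^{-1}dg$ takes values in $\fh$. Locally, $g$ lies in a coset $g_0H$, and $\gamma$ maps onto an open subset of $g_0\sS_0$.

Classical spreads are compact connected real analytic submanifolds, so two of them sharing an open subset coincide. Since $\Sigma$ is connected, the proposition follows.
\end{proof}

A spread contained in another spread is equal to it. So Propositions \ref{p.tableau} and \ref{p.local} prove Theorem \ref{t.fibration}. This also completes the proof of Theorem \ref{t.Main}.

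\section{Negative examples to Question \ref{q.reg}}\label{s.example}

Now let $l\in\{1,2,4,8\}$. For $u\in\A$, write $u_0$ and $u'$ for its real and imaginary parts. In the classical plane, an affine point $(x,y)$ lies on a non-vertical line $[a,b]$ when $y=ax+b$. We keep the manifolds $P$ and $\Lambda$, and replace this condition by
\begin{equation}\label{e.inc}
y=ax+b+\psi(x,a,y),
\end{equation}
where $\psi:\A^3\to\R$ has compact support. Incidences involving points at infinity, vertical lines or the line at infinity are left unchanged. Because $\psi$ is real-valued, transversality will reduce to the positivity of one quadratic form. We choose $\psi$ so that this form is nonnegative and degenerates only where $x=a=0$.

Choose a smooth function $\kappa:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ for large $s$, with $|s\dot\kappa(s)|\le3/16$. Put
$$\rho(s)=\exp\Big(-\int_s^\infty\frac{\kappa(t)}{t}\,dt\Big).$$
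Then $\rho(s)=cs$ near $0$ for some $c>0$, and $\rho=1$ for large $s$. From $s\dot\rho=\kappa\rho$ and $s^2\ddot\rho=(\kappa^2-\kappa+s\dot\kappa)\rho$, we get
\begin{equation}\label{e.rho}
\rho-\tfrac12s\dot\rho-s^2|\ddot\rho|\ \geq\ \big(1-\tfrac32\kappa+\kappa^2-\tfrac3{16}\big)\rho\ \geq\ \tfrac14\rho.
\end{equation}
Let $\chi_1:\A\to[0,1]$ be a smooth function with compact support, equal to $1$ near $0$. For small $\varepsilon>0$, put $\chi(y)=\chi_1(\varepsilon y)$ and
$$\psi(x,a,y)=\chi(y)\,(\rho(s)-1)\,x_0a_0,\qquad s=|x|^2+|a|^2.$$
Subscripts $x,a,y$ on $\psi$ denote partial differentials. The letter $C$ denotes constants independent of $\varepsilon$. We have $|\psi_x|\le C$, and we take $\varepsilon$ so small that $|\psi_y|\le\frac12$.

\begin{lemma}\label{l.estimate}
Put $m=1-\chi+\frac14\chi\rho$, which is positive unless $x=a=0$. Then
$$Q(u):=|u|^2+\psi_{xa}(u,\bar u)\geq m|u|^2\qquad\text{and}\qquad|\psi_{ay}|\le C\varepsilon m.$$
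\end{lemma}

\begin{proof}
Differentiating gives $Q(u)=(1-\chi)|u|^2+\chi Q_1(u)$, where
\begin{align*}
Q_1(u)={}&|u'|^2+\rho u_0^2+2\dot\rho\,u_0\big(x_0\langle x,u\rangle+a_0\langle\bar a,u\rangle\big)\\
&+4\ddot\rho\,x_0a_0\langle x,u\rangle\langle\bar a,u\rangle.
\end{align*}
The first two terms together are at least $\rho|u|^2$. We have
$$2u_0x_0\langle x,u\rangle\ \geq\ -2|x_0||x'||u_0||u'|\ \geq\ -\tfrac12|x|^2|u|^2,$$
and similarly for $\bar a$. Since $\dot\rho\geq0$, the third term is at least $-\frac12s\dot\rho|u|^2$. Since $4|x|^2|a|^2\le s^2$, the last term is at least $-s^2|\ddot\rho||u|^2$. The first inequality now follows from (\ref{e.rho}).

The differential of $(\rho-1)x_0a_0$ has compact support and vanishes at the origin, so its norm is at most $C\sqrt\rho$. The function $1-\chi_1$ is nonnegative with bounded second derivatives, so $|d\chi|\le C\varepsilon\sqrt{1-\chi}$. As $m\geq1-\chi$ and $m\geq\rho/4$, the second inequality follows.
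\end{proof}

Let $F'\subset P\times\Lambda$ be the new set of flags. In the affine chart, (\ref{e.inc}) expresses $b$ as a function of $(x,a,y)$, and $F'$ agrees with the classical flag space outside a compact subset of this chart. So $F'$ is a compact submanifold. Both projections are submersions, the one to $\Lambda$ because $|\psi_y|\le\frac12$.

\begin{proposition}\label{p.transversal}
For small $\varepsilon$, any two distinct lines of $F'$ are transversal wherever they meet, and so are any two distinct pencils.
\end{proposition}

\begin{proof}
{\em Lines.} The germs of the lines at a point at infinity are classical. At an affine point $(x,y)$, the tangent vectors $(v,w)$ of the line $[a,b]$ are given by
\begin{equation}\label{e.tangent}
w=av+\psi_x(v)+\psi_y(w).
\end{equation}
Here $v=0$ forces $w=0$, so this line is transversal to the vertical one.

Suppose that two distinct non-vertical lines through $(x,y)$ share a nonzero tangent vector $(v,w)$. Their slopes are $a$ and $a+d$ with $d\neq0$, because the slope determines $b$. At least one of $(x,a,y)$ and $(x,a+d,y)$ lies in the support of $\psi$, since otherwise both germs are classical. That slope is bounded by $C$, so (\ref{e.tangent}) gives $|w|\le C|v|$. Subtracting the two equations (\ref{e.tangent}), we obtain
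$$d\cdot v+\int_0^1\big(\psi_{xa}(v,d)+\psi_{ay}(d,w)\big)\,dt=0,$$
where the integrand is evaluated at $(x,a+td,y)$. The integral is real, so $v$ is a nonzero real multiple of $\bar d$. Rescale $(v,w)$ so that $v=\bar d$. By Lemma \ref{l.estimate},
$$0=\int_0^1\big(Q(\bar d)+\psi_{ay}(d,w)\big)\,dt\ \geq\ (1-C\varepsilon)|d|^2\int_0^1m\,dt.$$
The function $m$ vanishes at no more than one point of the segment. So this is impossible for small $\varepsilon$.

{\em Pencils.} The germs of the pencils at a vertical line or at the line at infinity are classical. At a line $[a,b]$, the tangent vectors $(u,z)$ of the pencil of $(x,y)$ are given by $z=-ux-\psi_a(u)$. This pencil is transversal to that of the point at infinity of $[a,b]$, whose tangent space is $\{u=0\}$.

Let $(x,y)$ and $(x+d,y+e)$ be distinct points of $[a,b]$. We may assume $|a|\le C$, since otherwise both germs are classical. Then (\ref{e.inc}) gives $|e|\le C|d|+\frac12|e|$. Hence $d\neq0$ and $|e|\le C|d|$. A common nonzero tangent vector of the two pencils has $u\neq0$ and
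$$u\cdot d+\int_0^1\big(\psi_{xa}(d,u)+\psi_{ay}(u,e)\big)\,dt=0,$$
where the integrand is evaluated at $(x+td,a,y+te)$. As before, we may take $u=\bar d$. The left side is then at least $(1-C\varepsilon)|d|^2\int_0^1m\,dt>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.example}]
We use the covering argument of \cite{BI}. The triples $(p,L,L')$ with $L\ne L'$ and $p\in L\cap L'$ form a manifold of dimension $4l$. Its projection to the connected manifold of pairs of distinct lines is proper, and it is a local diffeomorphism by Proposition \ref{p.transversal}. So it is a covering. Two vertical lines meet in exactly one point, so the covering is a diffeomorphism. Thus two distinct lines meet in a unique point, which depends smoothly on them. The dual argument, using two points at infinity, shows that two distinct points lie on a unique line, which depends smoothly on them. Every line has infinitely many points, so quadrangles exist. Hence $(P,\Lambda,F')$ is a smooth projective plane.

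At $p=(0,0)$, the tangent space of $[a,0]$ is the graph of
$$v\longmapsto av+(\rho(|a|^2)-1)\,a_0v_0.$$
The tableau at the flag $(p,[0,0])$ is therefore $(u,v)\mapsto uv-u_0v_0$. It vanishes at $u=v=1$, so the plane is irregular.

Finally, let $l\geq2$. For small real $a$, the tangent space of $[a,0]$ contains the vector $(1,ca^3)$, which is at distance $c|a|^3$ from $(1,0)$. It also contains $(i,ai)$ for an imaginary unit $i$. So its distance from the tangent space of $[0,0]$ is at least a constant times $|a|$. The map in the theorem is therefore not Lipschitz near $(1,0)$.
\end{proof}

\end{document}
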